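\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\title{Homogeneity of Blaschke--Santal\'o maximizers via sublevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolesnikov proved that, for a class of homogeneous costs and reference measures, the maximizers of the Blaschke--Santal\'o functional of $N\ge 2$ functions are homogeneous up to additive constants. We give a short self-contained proof that needs no Kantorovich duality, second variation or integration by parts. It also shows that homogeneity holds almost everywhere without any convexity, continuity or symmetry of the cost.
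\end{abstract}

\maketitle

\section{Introduction}

For a symmetric convex body $K\subset\R^n$ with polar $K^\circ$, the Blaschke--Santal\'o inequality reads
$$
|K||K^\circ|\le |B_2|^2,
$$
where $B_2$ is the Euclidean unit ball. Its analogue for an even function $V$ with Legendre transform $V^*$ is Ball's inequality \cite{Ball}
\begin{equation}\label{ball}
\int_{\R^n}e^{-V}dx\int_{\R^n}e^{-V^*}dy\le(2\pi)^n .
\end{equation}
Up to an additive constant, the extremal functions in (\ref{ball}) are quadratic forms, so they are homogeneous. Kolesnikov \cite{K} showed that homogeneity persists for a wide class of functionals whose maximizers are not known explicitly. The purpose of this note is to give an elementary proof of his theorem.

We first recall the closest earlier work.

\begin{itemize}
\item Homogeneity of maximizers.

For a weighted functional of two functions, Colesanti--Kolesnikov--Livshyts--Rotem \cite{CKLR} obtained homogeneity from the maximum principle for a Monge--Amp\`ere equation. The proof in \cite{K} first identifies a maximizer with a solution of a dual multimarginal Kantorovich problem, which requires primal and dual solutions and the absence of a duality gap. It then combines first and second variations, differentiation on the support of the optimal plan, integration by parts with a boundary term, and a variance identity.

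\item Passing from sets to functions.

The idea of applying a set inequality to level sets and then using the Pr\'ekopa--Leindler inequality on the line is due to Ball \cite{Ball}; see also Artstein-Avidan--Klartag--Milman \cite{AKM}. Versions for many functions appear in Kalantzopoulos--Saroglou \cite{KS} and Langharst--Malliaris--Roysdon \cite{LMR}. In \cite[Section 4]{K} this method shows that extremal sets produce \emph{some} homogeneous maximizer. A related argument along rays is used by Kolesnikov--Livshyts--Rotem \cite{KLR}.

\item Equality cases.

Equality in the Pr\'ekopa--Leindler inequality was characterized by Dubuc \cite{Dubuc}; see Kolesnikov--Werner \cite{KW} for many functions. Fradelizi and Meyer \cite{FM} used it to find the extremal functions in (\ref{ball}) and in more general inequalities for the cost $\langle x,y\rangle$. Their argument uses the fact that the extremal bodies are ellipsoids.
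\end{itemize}

We now describe the setting of \cite{K}. Let $N\ge2$, and let $m_i=\rho_i\,dx$, $1\le i\le N$, be measures on $\R^n$ with $r_i$-homogeneous densities, $r_i\ge0$. Thus for measurable $K\subset\R^n$
\begin{equation}\label{measure}
m_i(sK)=s^{n+r_i}m_i(K),\qquad s>0 .
\end{equation}
Points of $(\R^n)^N$ are written as $x=(x_1,\dots,x_N)$.

\begin{definition}
Let $p_1,\dots,p_N>0$. A cost $c\colon(\R^n)^N\to\R$ is called $(p_1,\dots,p_N)$-homogeneous when
$$
c(s_1x_1,\dots,s_Nx_N)=s_1^{p_1}\cdots s_N^{p_N}c(x),\qquad s_1,\dots,s_N\ge0 .
$$
\end{definition}

For such a cost put
$$
\alpha_i=\frac{n+r_i}{np_i},\qquad A=\sum_{i=1}^N\frac1{\alpha_i},\qquad
\beta_i=A\Bigl(1+\frac{r_i}{n}\Bigr).
$$
A tuple of measurable functions $V_i\colon\R^n\to(-\infty,+\infty]$ is {\bf admissible} if $\sum_iV_i(x_i)\ge c(x)$ for all $x$. An even admissible tuple is {\bf maximizing} if the functional
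$$
\mathcal{BS}_{\alpha,m}(V_1,\dots,V_N)=\prod_{i=1}^N\Bigl(\int_{\R^n}e^{-\alpha_iV_i}dm_i\Bigr)^{\frac1{\alpha_i}}
$$
attains at it a finite positive maximum over all even admissible tuples.

\begin{theorem}[Kolesnikov, {\cite[Theorem 1.3]{K}}]\label{main}
Suppose that $\rho_i>0$ almost everywhere for all $i$, and that
\begin{enumerate}
\item[(a)] $c$ is continuous and $(p_1,\dots,p_N)$-homogeneous;
\item[(b)] for each $j$ there are signs $\varepsilon_i\in\{-1,1\}$, $i\ne j$, with
$$
c(x_1,\dots,-x_j,\dots,x_N)=c(\varepsilon_1x_1,\dots,x_j,\dots,\varepsilon_Nx_N);
$$
\item[(c)] $c$ is convex in each $x_j$ separately.
\end{enumerate}
Let $\{\Phi_i\}$ be a maximizing tuple. Then each $\Phi_j$ coincides almost everywhere with
\begin{equation}\label{transform}
\tilde\Phi_j(x_j)=\sup_{x_i,\ i\ne j}\Bigl(c(x)-\sum_{i\ne j}\Phi_i(x_i)\Bigr),
\end{equation}
this function is finite and convex, and $\tilde\Phi_j-\tilde\Phi_j(0)$ is $\beta_j$-homogeneous. If $\Phi_j$ is lower semicontinuous or convex, then $\Phi_j=\tilde\Phi_j$ everywhere.
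\end{theorem}

\begin{remark}
This formulation spells out two conventions of \cite{K}, neither of which can be dropped. First, $\Phi_j$ is identified there with $\tilde\Phi_j$ (see the proof of \cite[Corollary 3.4]{K}). Raising a maximizer on a symmetric null set gives another maximizer, so a pointwise conclusion requires a choice of representative. Second, the maximum is finite: for $c=0$ the non-homogeneous functions $V_i(y)=\min(|y|,1)$ give the value $+\infty$. Positivity of the maximum is automatic in Theorem \ref{main}: take $V_i$ equal to a large constant on $B_2$ and to $+\infty$ elsewhere.
\end{remark}

The idea of the proof is that the sublevel sets of a maximizer are extremal for the corresponding set problem, so none of them can be enlarged. This forces each sublevel set to contain suitable dilates of the neighbouring ones, and homogeneity follows.

Section 2 contains a proof of the one-dimensional equality case that we need. In section 3 we prove homogeneity almost everywhere for an arbitrary $(p_1,\dots,p_N)$-homogeneous cost and deduce Theorem \ref{main}. The two lemmas and Step 1 of the proof of Theorem \ref{general} adapt the classical arguments recalled above. The additional ingredient is the enlargement argument in Step 2, which requires no knowledge of the extremal sets.

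\section{Equality on the line}

The following lemma is a special case of the results in \cite{Dubuc}, \cite{KW}. In this case it can be read off from the standard proof of the Pr\'ekopa--Leindler inequality by inverse distribution functions, which goes back at least to Henstock and Macbeath \cite{HM}.

\begin{lemma}\label{line}
Let $\tau_i>0$ and $\sum_{i=1}^N\tau_i=1$. Let $g,g_1,\dots,g_N$ be probability densities on $\R$ such that $g$ is continuous, each $e^tg_i(t)$ is nondecreasing, and
\begin{equation}\label{PL}
\prod_{i=1}^N g_i(t_i)^{\tau_i}\le g\Bigl(\sum_{i=1}^N\tau_it_i\Bigr),\qquad t_1,\dots,t_N\in\R .
\end{equation}
Then there are numbers $a_i$ with $\sum_i\tau_ia_i=0$ such that $g_i(t+a_i)=g(t)$ for all $i$ and $t$.
\end{lemma}

\begin{proof}
Let $G,G_i$ be the distribution functions of $g,g_i$. By the monotonicity assumption, the interior of $\{g_i>0\}$ is an interval on which $g_i$ is locally bounded away from zero, and $g_i$ has at most countably many discontinuities. So on this interval $G_i$ has a locally Lipschitz inverse $T_i\colon(0,1)\to\R$, and $g_i(T_i)T_i'=1$ outside a countable set.

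Put $T=\sum_i\tau_iT_i$. By (\ref{PL}) and the arithmetic-geometric mean inequality, almost everywhere
$$
(G\circ T)'=g(T)T'\ge\prod_ig_i(T_i)^{\tau_i}\cdot\sum_i\tau_iT_i'
\ge\prod_i\bigl(g_i(T_i)T_i'\bigr)^{\tau_i}=1 .
$$
The function $G\circ T$ is locally Lipschitz on $(0,1)$ with values in $[0,1]$. Hence $G(T(u))=u$, and both inequalities are equalities almost everywhere. Equality of the means gives $T_i'=T'$ almost everywhere, so $T_i=T+a_i$ for constants with $\sum_i\tau_ia_i=0$.

Now $G_i(T(u)+a_i)=u=G(T(u))$ for all $u\in(0,1)$, so the distribution functions $G_i(\cdot+a_i)$ and $G$ coincide. Thus $e^tg_i(t+a_i)=e^tg(t)$ for almost all $t$. The left side is monotone and the right side is continuous, so this holds for all $t$.
\end{proof}

\section{Sublevel sets and homogeneity}

Until the proof of Theorem \ref{main}, we assume {\bf only} (\ref{measure}) and the $(p_1,\dots,p_N)$-homogeneity of $c$. Put $\tau_i=\frac1{A\alpha_i}$ and $d=\frac nA$, so that
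$$
\sum_{i=1}^N\tau_i=1,\qquad p_i=\tau_i\beta_i,\qquad n+r_i=d\beta_i .
$$
Fix a maximizing tuple $\{\Phi_i\}$. Multiplying the measures $m_i$ by positive constants does not change the maximizers, so we may assume that
$$
\int e^{-\alpha_i\Phi_i}dm_i=1,\qquad 1\le i\le N .
$$
The maximum of $\mathcal{BS}_{\alpha,m}$ is then $1$. We will use the layer-cake formula
\begin{equation}\label{cake}
\int e^{-U}dm_i=\int_{\R}e^{-u}\,m_i(U\le u)\,du .
\end{equation}

Testing maximality on powers of Minkowski functionals gives an inequality for sets.

\begin{lemma}\label{sets}
Let $t>0$, and let $K_i$ be symmetric measurable sets with $m_i(K_i)<\infty$ such that $c\le At$ on $K_1\times\dots\times K_N$. Then
$$
\prod_{i=1}^N m_i(K_i)^{\tau_i}\le\frac{t^d}{\Gamma(d+1)} .
$$
\end{lemma}

\begin{proof}
We may assume that all $m_i(K_i)>0$. Define
$$
H_i(y)=\inf\{q^{\beta_i}:\ q\in\mathbb{Q},\ q>0,\ y\in qK_i\},\qquad\inf\emptyset=+\infty .
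$$
These functions are even, and they are measurable because $q$ runs over a countable set. If $x_i\in q_iK_i$ for all $i$, then
$$
c(x)\le At\prod_iq_i^{\tau_i\beta_i}\le At\sum_i\tau_iq_i^{\beta_i}=\sum_i\frac{t}{\alpha_i}q_i^{\beta_i}.
$$
So $\{tH_i/\alpha_i\}$ is admissible, and maximality gives $\prod_i\bigl(\int e^{-tH_i}dm_i\bigr)^{\tau_i}\le1$.

For $u>0$ the set $\{tH_i\le u\}$ contains $qK_i$ for every positive rational $q\le(u/t)^{1/\beta_i}$. By (\ref{measure}) its measure is at least $(u/t)^dm_i(K_i)$. Hence (\ref{cake}) gives $\int e^{-tH_i}dm_i\ge\Gamma(d+1)t^{-d}m_i(K_i)$, and the lemma follows.
\end{proof}

\begin{theorem}\label{general}
Let the measures $m_i$ satisfy (\ref{measure}), let $c$ be any $(p_1,\dots,p_N)$-homogeneous cost, and let $\{\Phi_i\}$ be a maximizing tuple. Then there are constants $b_j$ such that, for every $j$ and every $s>0$,
\begin{equation}\label{ae}
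\Phi_j(sy)-b_j=s^{\beta_j}\bigl(\Phi_j(y)-b_j\bigr)\quad\text{for $m_j$-almost all } y .
\end{equation}
\end{theorem}

\begin{proof}
{\bf Step 1. The sublevel sets are extremal in Lemma \ref{sets}.}
Consider
$$
g_i(t)=e^{-t}m_i(\alpha_i\Phi_i\le t),\qquad g(t)=\frac{e^{-t}t_+^d}{\Gamma(d+1)},
$$
where $t_+=\max(t,0)$. These are probability densities by (\ref{cake}) and the normalization, and $g_i\le1$ by Markov's inequality. Admissibility gives $c\le A\sum_i\tau_it_i$ on the product of the sets $\{\alpha_i\Phi_i\le t_i\}$. Applying Lemma \ref{sets} to these sets with $t\downarrow(\sum_i\tau_it_i)_+$, we obtain (\ref{PL}).

Take the numbers $a_i$ from Lemma \ref{line} and put $W_i=\alpha_i\Phi_i-a_i$. The conclusion of that lemma reads
$$
m_i(W_i\le t)=\frac{e^{a_i}t_+^d}{\Gamma(d+1)},\qquad t\in\R .
$$
In particular, $W_i>0$ $m_i$-almost everywhere. Since $\sum_i\tau_ia_i=0$, we also have
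\begin{equation}\label{extremal}
c(x)\le A\sum_{i=1}^N\tau_iW_i(x_i),\qquad
\prod_{i=1}^Nm_i(W_i\le t)^{\tau_i}=\frac{t^d}{\Gamma(d+1)}\quad(t>0).
\end{equation}
Thus for every $t>0$ the sets $K_i=\{W_i\le t\}$ satisfy the hypothesis of Lemma \ref{sets} and give equality in it.

\medskip

{\bf Step 2. Extremal sets cannot be enlarged.}
Fix $j$ and put
$$
\kappa(s)=1+\frac{s^{p_j}-1}{\tau_j},\qquad\text{so that}\qquad\kappa(1)=1,\quad\kappa'(1)=\beta_j .
$$
Let $s,t>0$ with $\kappa(s)>0$. Let $K_i=\{W_i\le t\}$ and $E=\{y:\ W_j(sy)\le\kappa(s)t\}$. The set $E$ is symmetric and has finite $m_j$-measure. If $x_j\in E$ and $x_i\in K_i$ for $i\ne j$, then (\ref{extremal}) gives
$$
s^{p_j}c(x)=c(x_1,\dots,sx_j,\dots,x_N)\le A\bigl(\tau_j\kappa(s)+1-\tau_j\bigr)t=s^{p_j}At .
$$
So the bound $c\le At$ survives when $K_j$ is replaced by $K_j\cup E$. The sets $K_i$ already give equality in Lemma \ref{sets}, and therefore $m_j(E\setminus K_j)=0$. That is,
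$$
m_j\Bigl\{y:\ \frac{W_j(sy)}{\kappa(s)}\le t<W_j(y)\Bigr\}=0 .
$$
Taking the union over rational $t>0$ and recalling that $W_j>0$ almost everywhere, we get
\begin{equation}\label{step}
W_j(sy)\ge\kappa(s)W_j(y)\quad\text{for $m_j$-almost all } y .
\end{equation}

Now let $s>0$ be arbitrary. For large integers $k$ we have $\kappa(s^{1/k})=1+\frac{\beta_j\log s}{k}+O(k^{-2})>0$. Dilations preserve $m_j$-null sets, so we may apply (\ref{step}) $k$ times with $s^{1/k}$ in place of $s$. For $m_j$-almost all $y$ this gives
$$
W_j(sy)\ge\lim_{k\to\infty}\kappa(s^{1/k})^k\,W_j(y)=s^{\beta_j}W_j(y).
$$
Replacing $(s,y)$ by $(1/s,sy)$ gives the opposite inequality. This is (\ref{ae}) with $b_j=a_j/\alpha_j$.
\end{proof}

The remaining assumptions of Theorem \ref{main} serve only to remove the exceptional null sets.

\begin{proof}[Proof of Theorem \ref{main}]
In (\ref{transform}) we may restrict the supremum to points with $\Phi_i(x_i)<\infty$, which exist because the maximum is positive. By (a) and (c), $\tilde\Phi_j$ is then a supremum of a nonempty family of continuous convex functions. So it is convex and lower semicontinuous, with values in $(-\infty,+\infty]$. It is even by (b). Moreover $\tilde\Phi_j\le\Phi_j$, and replacing $\Phi_j$ by $\tilde\Phi_j$ keeps the tuple admissible. Since the tuple is maximizing and $\rho_j>0$ almost everywhere, $\tilde\Phi_j=\Phi_j$ Lebesgue almost everywhere. Hence $\tilde\Phi_j$ satisfies (\ref{ae}) Lebesgue almost everywhere.

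The set $D=\{\tilde\Phi_j<\infty\}$ is convex, symmetric and of positive measure, so it contains a ball $B$ centered at the origin. By (\ref{ae}) it contains almost all of $sB$ for every $s>0$. Being convex and dense, $D$ equals $\R^n$. Thus $\tilde\Phi_j$ is finite and convex, hence continuous, and (\ref{ae}) holds for it at every point. Taking $y=0$ and $s=2$ gives $b_j=\tilde\Phi_j(0)$, which proves the homogeneity.

Finally, let $\Phi_j$ be lower semicontinuous. Given $y$, choose $y_k\to y$ with $\Phi_j(y_k)=\tilde\Phi_j(y_k)$. Then $\Phi_j(y)\le\lim_k\tilde\Phi_j(y_k)=\tilde\Phi_j(y)\le\Phi_j(y)$. This also covers a convex $\Phi_j$, which is finite almost everywhere and hence finite and continuous.
\end{proof}

\begin{remark}
It was suggested in \cite[Remark 3.6]{K} that the convexity assumptions could be weakened. Theorem \ref{general} shows that, up to null sets, they can be omitted. Indeed, by (\ref{ae}) and Fubini's theorem, $\Phi_j-b_j$ coincides $m_j$-almost everywhere with
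$$
y\mapsto\operatorname*{ess\,sup}_{s>0}\ s^{-\beta_j}\bigl(\Phi_j(sy)-b_j\bigr),
$$
which is $\beta_j$-homogeneous under all positive dilations.
\end{remark}

\begin{remark}
In Lemma \ref{sets} and Theorem \ref{general}, symmetry of the sets is used only to make the competitors $H_i$ even. Deleting the words ``even'' and ``symmetric'' proves the same two statements for maximizers over all admissible tuples.
\end{remark}

\end{document}
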